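# The critical coupling of the stochastic heat equation with Lévy noise in dimensions d ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $\partial_t u=\frac12\Delta u+\beta u\xi$ on $\mathbb R^d$, where $\xi$ is a Lévy white noise with positive jumps. The exact condition for its partition function to be non-degenerate is known for $d=1,2$, and was left open for $d\ge3$ by Berger, Chong and Lacoin. We show that for $d\geq 3$ the answer can depend on $\beta$. For every Lévy measure we compute the critical coupling $\beta_c$ in terms of the norm of a Hankel operator. The proof applies a weighted, scale-dependent truncation of jumps recursively to clusters of jumps, and solves the resulting flow exactly.

## 1. Introduction

### 1.1 The problem

Throughout, $d\ge3$, $p=1+2/d$ and $\rho(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. Let $\lambda$ be a measure on $(0,\infty)$ that is finite on each $[\varepsilon,\infty)$ and satisfies
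$$\int_{[1,\infty)}(\log z)^{d/2}\,\lambda(dz)<\infty. \tag{1.1}$$
Let $\omega$ be a Poisson process on $(0,\infty)\times\mathbb R^d\times(0,\infty)$ with intensity $\nu=ds\,dy\,\lambda(dz)$. For $\varepsilon\le1$, let $\omega^\varepsilon$ be the set of its points with $z\ge\varepsilon$, and put
$$\kappa_\varepsilon=\int_{[\varepsilon,1)}z\,\lambda(dz),\qquad \xi^\varepsilon=\sum_{(s,y,z)\in\omega^\varepsilon}z\,\delta_{(s,y)}-\kappa_\varepsilon\,ds\,dy .$$

Fix $t>0$ and $x\in\mathbb R^d$. A *chain* is a finite set $S=\{(t_i,x_i,z_i)\}_{i=1}^n$ with $0<t_1<\dots<t_n<t$. With $(t_0,x_0)=(0,0)$ and $(t_{n+1},x_{n+1})=(t,x)$, its weight is
$$w(S)=\frac1{\rho(t,x)}\prod_{i=1}^n\beta z_i\prod_{i=0}^n\rho(t_{i+1}-t_i,x_{i+1}-x_i).$$
In particular $w(\emptyset)=1$. Summing over chains, define
$$W^\varepsilon=e^{-\beta\kappa_\varepsilon t}\sum_{S\subset\omega^\varepsilon}w(S),\qquad Z^\varepsilon(t,x)=\rho(t,x)\,W^\varepsilon .$$

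We use the following facts from Berger and Lacoin [2]; see also [1, §1.3].

- Condition (1.1) is necessary and sufficient for $Z^\varepsilon(t,x)<\infty$ a.s., whatever the value of $\beta>0$.
- $Z^\varepsilon$ is a mild solution of $\partial_tu=\frac12\Delta u+\beta u\xi^\varepsilon$ with $u(0)=\delta_0$.
- Under $\mathbb P_<=\mathbb P(\,\cdot\mid\omega^1)$, $Z^\varepsilon(t,x)$ is a nonnegative martingale as $\varepsilon\downarrow0$.

The limit $Z(t,x)$ is the partition function of the continuum directed polymer in the Lévy noise $\xi=\lim\xi^\varepsilon$. The problem is to decide when $Z>0$.

### 1.2 Previous results

Mild solutions were constructed by Saint Loubert Bié [9] and Chong [4] under power-moment assumptions on $\lambda$. Berger and Lacoin [2] proved that $Z>0$ if $\int_0^1z^q\lambda(dz)<\infty$ for some $q<p$, and that $Z=0$ if $\int_0^1z^p\lambda(dz)=\infty$.

The best previous result I know is due to Berger, Chong and Lacoin [1]. They proved that $Z$ is positive, and is a mild solution, if
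$$\int_{(0,1)}z^{p}\,|\log z|\,\lambda(dz)<\infty . \tag{1.2}$$
They also showed that (1.2) is close to optimal: $Z=0$ if the integral still diverges after division by a certain power of $\log|\log z|$. Their conditions are necessary and sufficient in dimensions $1$ and $2$, but leave a gap for $d\ge3$. None of these conditions involves $\beta$.

### 1.3 New results

Put
$$F(a)=\int_{(0,e^{-a})}z^p\,\lambda(dz).$$
Let $\Gamma_a$ be the integral operator on $L^2(0,\infty)$ with kernel $F(a+s+s')$. Its norm, taken to be $\infty$ if it is not a bounded operator, is nonincreasing in $a$. Define
$$\mathfrak h=\lim_{a\to\infty}\|\Gamma_a\|,\qquad \beta_c=\Big(\frac{\pi\, d\,p^{d/2}}{\mathfrak h}\Big)^{1/p}\in[0,\infty].$$

**Theorem 1.** *Let $t>0$ and $x\in\mathbb R^d$.*

*(a) If $\beta<\beta_c$, then $Z(t,x)>0$ a.s. For a.e. $\omega^1$, $Z^\varepsilon(t,x)\to Z(t,x)$ in $L^q(\mathbb P_<)$ for every $q\in[1,p)$. Moreover, $Z$ is a mild solution:*
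$$Z(t,x)=\rho(t,x)+\beta\int_0^t\!\!\int_{\mathbb R^d}\rho(t-s,x-y)Z(s,y)\,\xi(ds,dy)\quad a.s.$$

*(b) If $\beta>\beta_c$, then $Z(t,x)=0$ a.s.*

**Corollary 2.**

1. *$Z>0$ for every $\beta$ if and only if $aF(a)\to0$ as $a\to\infty$.*
2. *$Z=0$ for every $\beta$ if and only if $\limsup_{a\to\infty} aF(a)=\infty$.*
3. *If $aF(a)\to L\in(0,\infty)$, then $\beta_c=(d\,p^{d/2}/L)^{1/p}$.*

For example, let
$$\lambda_0(dz)=z^{-1-p}|\log z|^{-2}\,\mathbf 1_{(0,1/2)}(z)\,dz .$$
This noise has a phase transition at $\beta_c=(dp^{d/2})^{1/p}$. Dividing its density near $0$ by $\log|\log z|$ gives $\beta_c=\infty$ although (1.2) fails, so (1.2) is not necessary. Multiplying the density by any function that tends to infinity at $0$ gives $\beta_c=0$.

Theorem 1 does not decide the single value $\beta=\beta_c$. Both behaviours occur there, and the leading asymptotics of $\lambda$ cannot distinguish them.

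**Proposition 3.** *Fix $(t,x)$. There are measures $\lambda^\pm=\theta^\pm\lambda_0$ with $\theta^\pm(z)\to1$ as $z\to0$ such that, at their common critical coupling, $Z(t,x)=0$ a.s. for $\lambda^+$ and $Z(t,x)>0$ a.s. for $\lambda^-$.*

### 1.4 Method

Our cut-off resembles the weighted truncation of Kosmala and Riedle [6]. For a cylindrical Lévy process, a common cut-off between small and large jumps may fail. They call a jump $z$ in the $j$-th mode large when $c_j|z|$ exceeds a threshold. The weights $c_j$ balance the total rate of large jumps against the variance of small ones.

Here the modes are time scales $\Delta$, and the weight is the heat kernel. A jump is *large at scale $\Delta$* if $\beta z\rho(\Delta,0)\ge1$. We estimate small jumps by their variance and large ones by a moment of order $q<p$. Related non-constant truncations appear in [4] and [1].

The new step is to iterate this rule. Two jumps that are both large at the scale of their separation act as one larger jump, to which the cut-off is applied again. The resulting flow is the coalescence equation of Derrida and Retaux [5, 3], which has the same form as Simon's $A$-equation in inverse spectral theory [10]. We solve it with a Marchenko integral equation [8], and this produces the Hankel operator.

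We also use size-biasing and a change of measure, as in [1, 2]. For the multivariate Mecke formula, see [7].

## 2. Preliminaries

### 2.1 Basic identities

The shear $(s,y)\mapsto(s,y-sx/t)$ shows that the law of $W^\varepsilon$ does not depend on $x$. Until Section 6 we take $x=0$.

For a finite measure $\lambda$ on $(0,1)$ no truncation is needed. We then write $W_\lambda$ for the normalised partition function and $\kappa=\int z\,\lambda(dz)$. The Mecke formula and the semigroup property of $\rho$ give, for a fixed chain $S$,
$$\mathbb E\sum_{U\subset\omega}w(S\cup U)=e^{\beta\kappa t}w(S). \tag{2.1}$$
If $\lambda'\le\lambda$, realise $\omega_{\lambda}$ as the union of $\omega_{\lambda'}$ and an independent Poisson process. Then (2.1) and Jensen's inequality give
$$\mathbb E[W_\lambda\mid\omega_{\lambda'}]=W_{\lambda'},\qquad \mathbb E[W_\lambda\wedge1]\le\mathbb E[W_{\lambda'}\wedge1]. \tag{2.2}$$

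Let $B$ be a Brownian bridge from $(0,0)$ to $(t,0)$. Let $\omega'$ consist of the points $(s,B_s,z)$, where $(s,z)$ runs over a Poisson process of intensity $\mathbf 1_{(0,t)}(s)\,ds\,\beta z\lambda(dz)$. This process, $B$ and $\omega$ are independent. The law of $\omega'$ is $e^{-\beta\kappa t}\sum_n w(S)\,\nu^{\otimes n}(dS)$ on time-ordered tuples. Hence, by the Mecke formula, for $f,\Phi\ge0$,
$$\mathbb E\sum_{S\subset\omega'}f(S)=\sum_{n\ge0}\int f\,w\,d\nu^{\otimes n},\qquad \mathbb E[W_\lambda\Phi(\omega)]=\mathbb E\,\Phi(\omega\cup\omega'). \tag{2.3}$$

### 2.2 Logarithmic coordinates

Encode a jump size $z$ and a time gap $\Delta$ by
$$a=-\tfrac2d\log(\beta z),\qquad b=-\log(2\pi\Delta).$$
The jump is large at scale $\Delta$ exactly when $a\le b$. Let $\mu$ be the image of $(2\pi)^{-1}(\beta z)^p\mathbf 1_{z<1}\lambda(dz)$ under $z\mapsto a$. On $\{z<1\}$ we then have
$$\lambda(dz)=2\pi e^{(1+d/2)a}\mu(da),\qquad \beta z\lambda(dz)=2\pi e^a\mu(da),\qquad 2\pi\,d\Delta=e^{-b}db. \tag{2.4}$$

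For any measure $\mu$ on $\mathbb R$, put $\bar\mu(a)=\mu((a,\infty))$. Let $H_a$ be the operator on $L^2(0,\infty)$ with kernel $\bar\mu(a+s+s')$, and let $\Lambda=\lim_{a\to\infty}\|H_a\|$. Translating $\mu$ does not change $\Lambda$. Testing against $\mathbf 1_{(0,r)}$ gives $\|H_a\|\ge r\bar\mu(a+2r)$, so
$$\limsup_{a\to\infty}a\bar\mu(a)\le2\Lambda. \tag{2.5}$$

For our $\mu$ and large $a$, $\bar\mu(a)=\beta^pF(da/2+\log\beta)/(2\pi)$. Thus $\Lambda=\beta^p\mathfrak h/(\pi d)$, and
$$\beta<\beta_c\iff\Lambda<p^{d/2},\qquad \beta>\beta_c\iff\Lambda>p^{d/2}. \tag{2.6}$$

### 2.3 Words

A *word* of length $n\ge1$ is a real sequence $\sigma=(a_1,b_1,a_2,\dots,b_{n-1},a_n)$. We call the $b_i$ its gaps. Words carry the measure $d\sigma=\prod\mu(da_i)\prod db_i$, so we may assume that the gaps are distinct. For $\emptyset\ne I=\{i_1<\dots<i_k\}$ put
$$v_I=\sum_{l=1}^k a_{i_l}-\sum_{l=1}^{k-1}\ \min_{i_l\le j<i_{l+1}}b_j .$$
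Define
$$v=v_{\{1,\dots,n\}}=\sum a_i-\sum b_i,\qquad \alpha=\min_I v_I,\qquad D=v-\alpha\ge0 .$$
The number $\alpha$ is the effective size of the cluster in the coordinate $a$. A word is *irreducible* if $D=0$.

Split a word at its smallest gap $u$, writing $\sigma=(\sigma',u,\sigma'')$. The definitions give
$$\alpha=\min(\alpha',\alpha'',\alpha'+\alpha''-u),\qquad D=D'+D''+(\max(\alpha',\alpha'')-u)_+ . \tag{2.7}$$
So $\sigma$ is irreducible exactly when both parts are irreducible and $\alpha',\alpha''\le u$. In that case $v\le u$. Using also $v\le v_{\{i,i+1\}}$, every irreducible word satisfies
$$v\le b_i\le a_i+a_{i+1}-v\qquad(1\le i<n). \tag{2.8}$$

## 3. The mass of irreducible words

Let $G_n(a)$ be the $d\sigma$-measure of the irreducible words of length $n$ with $v>a$. Let $H_a^n(s,s')$ denote the $n$-fold iterated kernel of $H_a$.

**Proposition 4.** *For every finite measure $\mu$ on $\mathbb R$, $G_n(a)=H_a^n(0,0)$. Equivalently,*
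$$G_n(a)=\int U_n(a_1-a,\dots,a_n-a)\prod_{i=1}^n\mu(da_i), \tag{3.1}$$
*where $U_n(r_1,\dots,r_n)$ is the volume of $\{s\in(0,\infty)^{n-1}: s_{i-1}+s_i<r_i\text{ for }1\le i\le n\}$, with $s_0=s_n=0$.*

*Proof.* The two forms are equivalent by Fubini's theorem, and the case $n=1$ is trivial.

For $n\ge2$, both sides of (3.1) are integrals against $\mu^{\otimes n}$ of continuous functions of $(a_i)$. For the left side this follows by dominated convergence: (2.8) bounds the gaps, and each equality $v=a$ or $v=v_I$ with $I$ proper holds only on a null set of gaps. By mollification and monotone convergence, we may assume that $\mu$ has a smooth compactly supported density $\dot\mu$. Let $a^*$ be the maximum of its support.

All series in this proof are formal power series in $c$. Let $r_b$ be the image under $\alpha$ of $\sum_nc^{n-1}d\sigma$, restricted to irreducible words whose gaps all exceed $b$. By (2.7), its density satisfies
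$$r_b(\alpha)=\dot\mu(\alpha)+c\int_{b\vee\alpha}^\infty du\int_\alpha^u r_u(y)\,r_u(\alpha+u-y)\,dy. \tag{3.2}$$
This recursion determines all coefficients uniquely. Since $r_b(\alpha)=r_\alpha(\alpha)$ for $b\le\alpha$,
$$\sum_nc^{n-1}G_n(a)=\int_a^\infty r_\alpha(\alpha)\,d\alpha. \tag{3.3}$$

*Step 1: a linear equation.* For $b,s\in\mathbb R$, let $K$ be the unique formal solution of
$$K(b,s)=c\bar\mu(b+s)+c\int_0^\infty\bar\mu(b+s+s')K(b,s')\,ds'. \tag{3.4}$$
Then $K(b,0)=\sum_nc^nH_b^n(0,0)$. Each coefficient of $K$ is smooth and vanishes for $b+s\ge a^*$. It is bounded in $s$, as are its derivatives, locally uniformly in $b$.

Put $Q(b)=-\partial_bK(b,0)$. Applying $\partial_b-\partial_s$ to (3.4) gives
$$(\partial_b-\partial_s)K(b,s)=c\int_0^\infty\bar\mu(b+s+s')\,\partial_bK(b,s')\,ds'.$$
Now apply $\partial_b$ and integrate by parts in $s'$. We find that $(\partial_b^2-\partial_b\partial_s)K$ solves (3.4) with its first term multiplied by $Q(b)$. By uniqueness,
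$$(\partial_b^2-\partial_b\partial_s)K=QK. \tag{3.5}$$

*Step 2: the nonlinear equation.* For $s\ge0$ put $J(b,s)=K(b,-s)$, and define $f$ by
$$f=-\partial_bJ+J*f,$$
where $*$ is convolution in $s$ on $[0,\infty)$. Then $f(b,0)=Q(b)$. The coefficients of $f$ and their derivatives grow at most polynomially in $s$.

Take Laplace transforms in $s$ at $\zeta>0$, and put $X=1-\hat J$. Equation (3.5) and the definition of $f$ become
$$\partial_b^2X+\zeta\,\partial_bX=QX,\qquad \hat f=\partial_bX/X .$$
Hence $\partial_b\hat f=Q-\zeta\hat f-\hat f^2$. The transform of $\partial_sf$ is $\zeta\hat f-Q$, so
$$\partial_bf+\partial_sf+f*f=0 .$$

*Step 3: identification.* For $\alpha\le b$ put $\tilde r_b(\alpha)=f(b,b-\alpha)/c$. The last equation reads
$$-\partial_b\tilde r_b(\alpha)=c\int_\alpha^b\tilde r_b(y)\,\tilde r_b(\alpha+b-y)\,dy .$$
For $b>a^*$ we have $J(b,s)=c\bar\mu(b-s)$, and both $J$ and $f$ vanish for $s\le b-a^*$. So $J*f$ vanishes for $s\le2(b-a^*)$. It follows that $\tilde r_b(\alpha)=\dot\mu(\alpha)$ once $b>\max(a^*,2a^*-\alpha)$.

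Thus $\tilde r$ solves (3.2), and $\tilde r=r$. In particular $r_\alpha(\alpha)=Q(\alpha)/c$, so the right side of (3.3) equals $K(a,0)/c$. Comparing coefficients finishes the proof. ∎

## 4. A moment bound below $\beta_c$

Put $\gamma=d/2-1>0$. For $h>0$ define
$$\Psi(s)=e^{-hs}\quad(s\ge0),\qquad \Psi(s)=e^{\gamma s}\quad(s<0).$$
The two halves of $\Psi(b-\alpha)$ will be the costs of a large and of a small cluster at scale $b$.

For a number $c>0$ and $b\in[-\infty,\infty)$, let $m_b$ be the image under $\alpha$ of
$$\sum_{n\ge1}c^{n-1}e^{-\gamma D(\sigma)}\,\mathbf 1\{\text{all gaps}>b\}\,d\sigma .$$

**Lemma 5.** *If $\mu$ is finite and $c\Lambda<1$, then for some $b_0$,*
$$\int_{b_0}^\infty db\int\Psi(b-\alpha)\,m_b(d\alpha)<\infty .$$

*Proof.* By (2.7),
$$m_b=\mu+c\int_b^\infty du\iint e^{-\gamma(\max(\alpha',\alpha'')-u)_+}\,\delta_{\min(\alpha',\alpha'',\alpha'+\alpha''-u)}\;m_u(d\alpha')\,m_u(d\alpha''). \tag{4.1}$$
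Words of length at most $n+1$ on the left arise from words of length at most $n$ on the right. We can therefore compare $m$ with a supersolution by induction on the maximal length, without knowing in advance that $m$ is finite.

*Step 1: irreducible words.* Choose $c'>c$ with $c'\Lambda<1$. Define $r_b$ as in Section 3, with the number $c'$ in place of $c$. For large $A$, Proposition 4 gives
$$g_A:=r_{-\infty}((A,\infty))=\sum_{n\ge1}c'^{\,n-1}H_A^n(0,0)\le\bar\mu(A)+\frac{c'\int_A^\infty\bar\mu(s)^2ds}{1-c'\|H_A\|}.$$
By (2.5), $g_A\to0$. Fix $A$ such that $2c'g_A/\gamma\le\log(c'/c)$.

*Step 2: the region $\alpha>A$.* In this step all measures are restricted to $(A,\infty)$. This is consistent with (4.1), because $\alpha>A$ forces $\alpha',\alpha''>A$.

Let $\mathcal C_u(m)$ be the image of $\mathbf 1\{\alpha',\alpha''\le u\}\,m(d\alpha')m(d\alpha'')$ under $\alpha'+\alpha''-u$. Then $r_b=\mu+c'\int_b^\infty\mathcal C_u(r_u)\,du$, while (4.1) gives
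$$m_b\le\mu+\int_b^\infty\Big[c\,\mathcal C_u(m_u)+2c\,m_u\int_{\alpha>u\vee A}e^{-\gamma(\alpha-u)}m_u(d\alpha)\Big]du. \tag{4.2}$$
Put
$$\varphi(b)=2c'\int_b^\infty du\int_{\alpha>u\vee A}e^{-\gamma(\alpha-u)}\,r_{-\infty}(d\alpha).$$
Then $\varphi\le2c'g_A/\gamma$, so $ce^{\varphi}\le c'$. By the product rule,
$$e^{\varphi(b)}r_b=\mu+\int_b^\infty\big[c'e^{\varphi(u)}\mathcal C_u(r_u)-\varphi'(u)e^{\varphi(u)}r_u\big]\,du .$$
Since $ce^\varphi\le c'$ and $r_u\le r_{-\infty}$, this shows that $e^{\varphi(b)}r_b$ is a supersolution of (4.2). Hence
$$g:=m_{-\infty}((A,\infty))\le(c'/c)\,g_A<\infty .$$
In particular, $\psi(u)=\int_{\alpha>A}\Psi(u-\alpha)\,m_{-\infty}(d\alpha)$ is integrable on $\mathbb R$.

*Step 3: the region $\alpha\le A$.* Put $N_b=\int_{\alpha\le A}e^{h\alpha}m_b(d\alpha)$, and let $b\ge A$. Apart from the factor $c$, the pairs $(\alpha',\alpha'')$ in (4.1) contribute to $N_b$ as follows.

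- If both are at most $A$, the contribution at $u$ is $e^{-hu}N_u^2$.
- If exactly one is at most $A$, the contribution at $u$ is at most $2\psi(u)N_u$.
- If both exceed $A$, then $\alpha=\alpha'+\alpha''-u\le A$. The contribution, integrated over $u$, is at most $g^2e^{hA}/h$.

With $C_1=e^{hA}(\mu(\mathbb R)+cg^2/h)$, we obtain
$$N_b\le C_1+c\int_b^\infty\big(2\psi(u)+e^{-hu}N_u\big)N_u\,du .$$
Let $C_2=C_1\exp(2c\|\psi\|_1+1)$, and choose $b_0\ge A$ with $cC_2e^{-hb_0}\le h$. On $[b_0,\infty)$ the function
$$b\mapsto C_1\exp\Big(c\int_b^\infty\big(2\psi(u)+C_2e^{-hu}\big)du\Big)$$
is at most $C_2$, and is therefore a supersolution. So $N_b\le C_2$ for $b\ge b_0$. Finally, for such $b$,
$$\int\Psi(b-\alpha)\,m_b(d\alpha)\le\psi(b)+C_2e^{-hb},$$
which is integrable. ∎

**Proposition 6.** *Suppose that $\lambda$ is carried by $(0,1)$ and $\beta<\beta_c$. For $q\in(1,p)$ and $T<\infty$,*
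$$\sup_{\varepsilon}\,\sup_{t\le T}\,\mathbb E[(W^\varepsilon)^q]<\infty .$$

*Proof.* By (2.5) and (2.6), $\mu$ is finite and $\Lambda<p^{d/2}$. It suffices to treat $q$ close to $p$. Put $h=(p-q)d/2$, and choose $q$ and $c$ so that
$$2^hq^{-d/2}<c<1/\Lambda. \tag{4.3}$$
Note that $(2-q)d/2=\gamma+h$.

*Step 1: size-biasing.* Apply §2.1 to the restriction of $\lambda$ to $[\varepsilon,1)$, and put $Y=\sum_{S\subset\omega'}w(S)$. By (2.3), Jensen's inequality and (2.1),
$$\mathbb E[(W^\varepsilon)^q]=\mathbb E\big[W^\varepsilon(\omega\cup\omega')^{q-1}\big]\le\mathbb E[Y^{q-1}]=\mathbb E\sum_{S\subset\omega'}w(S)\,Y^{q-2}.$$
For any measurable choice of a subchain $S^*\subset S$ we have $Y\ge w(S^*)$. Since $q<2$, (2.3) gives
$$\mathbb E[(W^\varepsilon)^q]\le\sum_{n\ge0}\int w(S)^2\,w(S^*)^{q-2}\,d\nu^{\otimes n}. \tag{4.4}$$
We drop the restriction $z_i\ge\varepsilon$ on the right. Our choice of $S^*$ will not depend on the positions $x_i$.

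*Step 2: integration in space.* Let $b_0,\dots,b_n$ encode the gaps $t_{i+1}-t_i$, and let $b_*=-\log(2\pi t)$. Then $w(S)=\exp(-\frac d2V(S)-\frac12\mathcal E(S))$, where
$$V(S)=\sum_{i=1}^na_i-\sum_{i=0}^nb_i+b_*,\qquad \mathcal E(S)=\sum_{i=0}^n\frac{|x_{i+1}-x_i|^2}{t_{i+1}-t_i}.$$
By the Cauchy–Schwarz inequality, $\mathcal E(S^*)\le\mathcal E(S)$. So the spatial factor in (4.4) is at most $e^{-q\mathcal E(S)/2}$, whose integral is
$$q^{-nd/2}\exp\Big(-\tfrac d2\Big(\sum_{i=0}^nb_i-b_*\Big)\Big).$$

Let $j$ be the index of the longest time gap, and use the other $n$ gaps as time coordinates. Put $v=\sum_ia_i-\sum_{i\ne j}b_i$. Since $b_j\le b_*+\log(n+1)$, we have $V(S)\ge v-\log(n+1)$. By (2.4), the $n$-th term of (4.4) is at most
$$(n+1)^{d/2}q^{-nd/2}\sum_{j=0}^n\int e^{-\gamma v+(\gamma+h)V(S^*)}\prod_i\mu(da_i)\prod_{i\ne j}db_i . \tag{4.5}$$
On the domain of integration, every $b_i$ with $i\neq j$ exceeds $b_*$.

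*Step 3: the choice of $S^*$.* A *rooted word* $\tau$ is a word whose first letter is fixed to be $0$. Let $\alpha^\circ(\tau)$ be the minimum of $v_I$ over sets $I$ containing that letter, and put
$$\Theta(\tau)=\exp\big(-\gamma(v(\tau)-\alpha^\circ(\tau))+h\alpha^\circ(\tau)\big).$$
Set $\tilde a_i=a_i-\log2$. Reading $S$ from its two endpoints towards the gap $j$ gives two rooted words,
$$\tau^-=(0,b_0,\tilde a_1,\dots,b_{j-1},\tilde a_j),\qquad \tau^+=(0,b_n,\tilde a_n,\dots,b_{j+1},\tilde a_{j+1}).$$
Let $S^*$ consist of the points selected by minimisers for $\alpha^\circ(\tau^-)$ and $\alpha^\circ(\tau^+)$.

A gap of $S^*$ formed from $k$ gaps of $S$ has $b$-coordinate at least the minimum of theirs minus $\log k$, and $\log k\le(k-1)\log2$. The gap of $S^*$ containing gap $j$ has $b$-coordinate at least $b_*$. Each point of $S$, whether kept or removed, therefore costs at most $\log 2$:
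$$V(S^*)\le\alpha^\circ(\tau^-)+\alpha^\circ(\tau^+)+n\log2 .$$
Also $v=v(\tau^-)+v(\tau^+)+n\log2$. Hence the integrand of (4.5) is at most $2^{hn}\Theta(\tau^-)\Theta(\tau^+)$.

Replace $\mu$ by its translate by $-\log2$, which has the same $\Lambda$. By (4.3),
$$\mathbb E[(W^\varepsilon)^q]\le C\,\Xi^2,\qquad \Xi=\sum_{n\ge0}c^n\int\Theta(\tau)\,\mathbf 1\{\text{all gaps}>b_*\}\,d\tau .$$
Here $n$ counts the letters of $\tau$ other than the root, and $d\tau$ integrates these letters and the $n$ gaps.

*Step 4: summation.* Split a rooted word at its smallest gap, $\tau=(\tau',u,\sigma)$. Then
$$v(\tau)=v(\tau')+v(\sigma)-u,\qquad \alpha^\circ(\tau)=\alpha^\circ(\tau')+\min(0,\alpha(\sigma)-u).$$
Consequently $\Theta(\tau)=\Theta(\tau')\,e^{-\gamma D(\sigma)}\,\Psi(u-\alpha(\sigma))$.

Iterating, $\tau$ decomposes uniquely as $(0,u_1,\sigma_1,\dots,u_k,\sigma_k)$, where $u_1>\dots>u_k>b_*$ and the gaps of $\sigma_i$ exceed $u_i$. Summing over $k$ gives
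$$\Xi=\exp\Big(c\int_{b_*}^\infty du\int\Psi(u-\alpha)\,m_u(d\alpha)\Big).$$
By Lemma 5, this is bounded for all sufficiently small $t$.

For larger times, write $Z^\varepsilon(s,y;t,x)$ for the partition function started at $(s,y)$. The chain expansion gives $Z^\varepsilon(t,x)=\int Z^\varepsilon(s,y)Z^\varepsilon(s,y;t,x)\,dy$ a.s., and the two factors are independent. Minkowski's inequality yields $\|W^\varepsilon_t\|_q\le\|W^\varepsilon_s\|_q\|W^\varepsilon_{t-s}\|_q$, which extends the bound to $t\le T$. ∎

## 5. Degeneracy above $\beta_c$

We first localise the norm to a window of scales.

**Lemma 7.** *Let $\mu$ be locally finite and $0<\Lambda'<\Lambda$. There is $R\ge4$ such that, for arbitrarily large $A$, some measure $\mu_A\le\mu$ satisfies*
$$\mu_A\text{ is carried by }(A,RA],\qquad \mu_A(\mathbb R)\le R/A,\qquad \|H_A^{\mu_A}\|\ge\Lambda' .$$

*Proof.* Suppose first that $\sup_{a\ge1}a\bar\mu(a)=\infty$. Then $A\mu((2A,4A])$ is unbounded as $A\to\infty$. For arbitrarily large $A$, we can thus take $\mu_A\le\mu$ carried by $(2A,4A]$ with mass $2\Lambda'/A$. Testing against $\mathbf 1_{(0,A/2)}$ proves the claim.

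Now suppose that $a\bar\mu(a)\le C_0$ for $a\ge1$. Fix $\Lambda'<\Lambda_2<\Lambda_1<\Lambda$, and write
$$\mathcal B(f)=\iint f(s)f(s')\,\bar\mu(s+s')\,ds\,ds' .$$
For each $a\ge1$ we have $\|H_{2a}\|\ge\Lambda$. So there is $f\ge0$, supported in $(a,\infty)$, with $\|f\|_2=1$ and $\mathcal B(f)>\Lambda_1$.

Put $f_y=f\mathbf 1_{(e^y,e^{y+M})}$. Then $\int\|f_y\|_2^2\,dy=M$, and
$$\int\mathcal B(f_y)\,dy\ge M\Lambda_1-C_0\iint f(s)f(s')\frac{|\log(s/s')|}{s+s'}\,ds\,ds'\ge M\Lambda_1-C_0C' .$$
The last step is Schur's test with the function $s^{-1/2}$, where $C'=\int_0^\infty\frac{|\log u|}{\sqrt u\,(1+u)}du<\infty$.

Choose $M$, independently of $a$, with $M(\Lambda_1-\Lambda_2)>C_0C'$. Then $\mathcal B(f_y)>\Lambda_2\|f_y\|_2^2$ for some $y$. Put $A=2e^y$. Since $f_y\neq0$, we have $A\ge ae^{-M}$.

Let $\mu_A$ be the restriction of $\mu$ to $(A,RA]$. Replacing $\mu$ by $\mu_A$ lowers $\mathcal B(f_y)$ by at most
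$$\bar\mu(RA)\,\|f_y\|_1^2\le C_0e^MR^{-1}\|f_y\|_2^2 .$$
Take $R\ge\max(4,C_0)$ with $C_0e^M/R\le\Lambda_2-\Lambda'$, and translate $f_y$ by $-A/2$. ∎

**Proposition 8.** *If $\lambda$ is carried by $(0,1)$ and $\beta>\beta_c$, then $W^\varepsilon\to0$ a.s.*

*Proof.* By (2.6) we can fix $\Lambda'\in(p^{d/2},\Lambda)$. Put $\eta=\log(\Lambda'p^{-d/2})>0$. Take $\mu_A$ from Lemma 7, and let $\lambda_A\le\lambda$ be the corresponding finite measure. By (2.2), it suffices to show that $\mathbb E[W_{\lambda_A}\wedge1]\to0$.

From now on, $\omega$, $\omega'$, $d\sigma$, $H_a$ and $G_n$ all refer to $\lambda_A$ and $\mu_A$. For any increasing event $\mathcal G$, (2.3) gives
$$\mathbb E[W_{\lambda_A}\wedge1]\le\mathbb P(\omega\in\mathcal G)+\mathbb P(\omega'\notin\mathcal G). \tag{5.1}$$
We construct $\mathcal G$ so that both terms vanish as $A\to\infty$. Put
$$n=2\lceil(\log A)^2\rceil,\qquad \ell=-n\Big(\frac1p+\frac\eta2\Big).$$

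*Step 1: a family of words.* The kernel of $H_A$ is nonincreasing in each variable and vanishes if either variable exceeds $RA$. Since $n$ is even, Proposition 4 gives
$$\Lambda'^{\,n}\le\operatorname{Tr}H_A^n=\int_0^{RA}H_A^n(s,s)\,ds\le RA\,G_n(A).$$
The function $U_n$ is nondecreasing and homogeneous of degree $n-1$. So (3.1) implies $G_n(a-1)\ge(1+\frac1{RA})G_n(a)$ for $0\le a\le A$. For such $a$,
$$G_n(a-1)-G_n(a)\ge M_n:=\Lambda'^{\,n}(RA)^{-2}=p^{nd/2}e^{\eta n+o(n)} . \tag{5.2}$$

Let $\sigma^+$ be obtained from $\sigma$ by adding $\log A$ to each $a_i$. Consider the words $\sigma$ of length $n$, with letters in $(A,RA]$, such that $\sigma^+$ is irreducible and $v(\sigma)\in(\ell-1,\ell]$. By (3.1) for the translated measure, their mass is $G_n(a-1)-G_n(a)$ with $a=\ell+(n-1)\log A$. For large $A$, this $a$ lies in $[0,A]$.

Since $d\sigma$ has no atoms, (5.2) lets us choose a set $\mathcal W$ of such words with mass exactly $M_n$. By irreducibility of $\sigma^+$ and (2.8), every $\sigma\in\mathcal W$ satisfies
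$$v-v_I\le-(n-|I|)\log A,\qquad 0<n\log A+\ell-1\le b_i\le3RA . \tag{5.3}$$

Call a chain of $n$ points *admissible* if $t_1\in[t/4,t/2]$ and the word formed by its sizes and its $n-1$ internal gaps lies in $\mathcal W$. Call it *good* if in addition
$$\mathcal E^\circ:=\sum_{i=1}^{n-1}\frac{|x_{i+1}-x_i|^2}{t_{i+1}-t_i}\le\frac{(n-1)d}{p}.$$
By (5.3), admissible chains satisfy $t_n-t_1\le\delta$, where $\delta=A^{-n}e^{O(n)}$. Let $\mathcal G$ be the event that the configuration contains a good chain with $|x_1|\le n$.

*Step 2: $\mathcal G$ is unlikely for $\omega$.* The indicator of the constraint on $\mathcal E^\circ$ is at most $\exp(\frac{(n-1)d}2-\frac p2\mathcal E^\circ)$. So the allowed increments $x_{i+1}-x_i$ have volume at most
$$(e/p)^{(n-1)d/2}\prod_{i=1}^{n-1}e^{-b_id/2}.$$
The first moment bound, (2.4) and the identity $1+d/2=pd/2$ give
$$\mathbb P(\omega\in\mathcal G)\le C_t\,n^d(e/p)^{nd/2}M_n\,e^{(1+d/2)\ell}=\exp\Big(-\frac{d-2}{4}\,\eta n+o(n)\Big)\to0 .$$

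*Step 3: the first moment for $\omega'$.* For large $A$, admissible chains lie in the time interval $[0,3t/4]$. On that interval the bridge has density at most $2^d$ with respect to Brownian motion. We may therefore take $B$ to be a Brownian motion. Also $\mathbb P(\sup_{s\le t}|B_s|>n)\to0$. It remains to show that the number $N$ of good chains in $\omega'$ is positive with probability tending to one.

By (2.4), admissible chains in $\omega'$ have intensity $2\pi\,dt_1\,e^{v}d\sigma$. Given the times, $\mathcal E^\circ$ is chi-squared with $(n-1)d$ degrees of freedom. By Cramér's theorem, an admissible chain is good with probability
$$\exp\Big(-\frac{nd}2\Big(\frac1p-1+\log p\Big)+o(n)\Big)=p^{-nd/2}e^{n/p+o(n)}.$$
Hence
$$\mathbb EN=M_n\,e^{\ell}\,p^{-nd/2}e^{n/p+o(n)}=e^{\eta n/2+o(n)}\to\infty .$$

*Step 4: the second moment.* We apply the Mecke formula to ordered pairs $(S,S')$ of good chains. There are three cases. In the last two, we use only that $S'$ is admissible.

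(i) *The time intervals spanned by $S$ and $S'$ are disjoint.* Their Brownian increments are independent, so these pairs contribute at most $(\mathbb EN)^2$.

(ii) *The intervals meet, but $S\cap S'=\emptyset$.* The first time of $S'$ is within $\delta$ of that of $S$. These pairs contribute at most $4\pi\delta M_ne^\ell\,\mathbb EN=o(\mathbb EN)$.

(iii) *The chains share $n-k\ge1$ points.* Given $S$, there are $\binom nk$ choices for the shared points, and at most $n^k$ choices for their index set $I$ in $S'$. Between each two consecutive indices of $I$, specify which time gap of $S'$ is the longest. There are at most $2^k$ ways to do this.

The remaining $k$ gaps, indexed by a set $J$, parametrise the times of the $k$ new points. By (2.4), the intensity of these points is
$$\prod_{i\notin I}e^{a_i}\mu_A(da_i)\prod_{j\in J}e^{-b_j}db_j=e^{v-v_I}\prod_{i\notin I}\mu_A(da_i)\prod_{j\in J}db_j .$$
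By (5.3), its integral over admissible $S'$ is at most $A^{-k}(R/A)^k(3RA)^k=(3R^2/A)^k$. So these pairs contribute at most
$$\mathbb EN\sum_{k\ge0}\binom nk\Big(\frac{6R^2n}{A}\Big)^k=\mathbb EN\Big(1+\frac{6R^2n}A\Big)^n=(1+o(1))\,\mathbb EN .$$

Altogether $\operatorname{Var}N\le(1+o(1))\,\mathbb EN$. Chebyshev's inequality gives $\mathbb P(N=0)\to0$, so the right side of (5.1) tends to zero. ∎

## 6. Proofs of the main results

For $\varepsilon<\delta\le1$, let $Z^{\varepsilon,\delta}$ be the partition function for the restriction of $\lambda$ to $[\varepsilon,\delta)$. Sorting chains by their points in $\omega^\delta$ gives
$$Z^\varepsilon(t,x)=e^{-\beta\kappa_\delta t}\sum_{S\subset\omega^\delta}\ \prod_{i=1}^{|S|}\beta z_i\prod_{i=0}^{|S|}Z^{\varepsilon,\delta}(t_i,x_i;t_{i+1},x_{i+1}). \tag{6.1}$$
Given $\omega^\delta$, the factors in each product are independent, and their means are the corresponding heat kernels.

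### Proof of Theorem 1(b)

Take $\delta=1$ in (6.1). By Proposition 8, each term tends to zero in $\mathbb P_<$-probability. The $\mathbb P_<$-means of the terms do not depend on $\varepsilon$, and their sum is $Z^1(t,x)<\infty$. So the tails of the series are uniformly small in $L^1(\mathbb P_<)$, and $Z(t,x)=0$ a.s. ∎

### Proof of Theorem 1(a)

*Convergence.* Fix $q\in(1,p)$. Proposition 6, (6.1) with $\delta=1$, and Minkowski's inequality give a constant $C$ such that
$$\sup_\varepsilon\|Z^\varepsilon(s,y)\|_{L^q(\mathbb P_<)}\le C\,Z^1_{C\beta}(s,y)\qquad(s\le t), \tag{6.2}$$
where the subscript denotes the coupling. By (1.1), $Z^1_{C\beta}(t,x)<\infty$ a.s. So the martingale $Z^\varepsilon(t,x)$ converges in $L^q(\mathbb P_<)$.

*Positivity.* Put $Z^{0,\delta}=\lim_\varepsilon Z^{\varepsilon,\delta}(0,0;t,x)$. The term $S=\emptyset$ in (6.1) gives $Z(t,x)\ge e^{-\beta\kappa_\delta t}Z^{0,\delta}$. By (2.2) and $L^1$ convergence, $Z^{0,\delta}$ is the conditional expectation of $Z^{0,1}$ given the points with $z<\delta$. The reverse martingale theorem and Kolmogorov's zero–one law show that $Z^{0,1/k}\to\rho(t,x)>0$ a.s. Hence $Z(t,x)>0$ a.s.

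*The equation.* For $z<1$ put
$$f^\varepsilon(s,y,z)=\beta z\,\mathbf 1_{z\ge\varepsilon}\,\rho(t-s,x-y)\,Z^\varepsilon(s,y).$$
Define $f^0$ in the same way, using the predictable version $\liminf_kZ^{1/k}$ of $Z$. The truncated equation reads
$$Z^\varepsilon(t,x)=\rho(t,x)+\beta\sum_{(s,y,z)\in\omega^1,\ s<t}z\,\rho(t-s,x-y)Z^\varepsilon(s,y)+\int_{s<t,\,z<1}f^\varepsilon\,d(\omega-\nu).$$
The sum converges in $L^q(\mathbb P_<)$ to the same sum with $Z$ in place of $Z^\varepsilon$. This follows from (6.2) and dominated convergence, because
$$C\beta\sum_{(s,y,z)\in\omega^1,\ s<t} z\,\rho(t-s,x-y)\,Z^1_{C\beta}(s,y)\le Z^1_{C\beta}(t,x).$$

Hence the stochastic integrals are Cauchy in $L^q(\mathbb P_<)$. They are terminal values of $\mathbb P_<$-martingales, since $\mathbb E_<\int f^\varepsilon d\nu\le\beta\kappa_\varepsilon tZ^1(t,x)$. The Doob and Burkholder–Davis–Gundy inequalities give
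$$\mathbb E_<\Big(\int(f^\varepsilon-f^{\varepsilon'})^2\,d\omega\Big)^{q/2}\to0\qquad(\varepsilon,\varepsilon'\to0).$$
Now $f^{1/k}\to f^0$ holds $\mathbb P_<\otimes\nu$-a.e. By predictability it holds a.s. at every point of $\omega$ with $s<t$ and $z<1$. Fatou's lemma thus allows $\varepsilon'=0$ in the last display. So $f^0$ is stochastically integrable and the integrals converge to its integral.

Conditioning on $\omega^1$ does not change the compensator of the small jumps, so this is the usual Itô integral. The mild equation follows. ∎

### Proof of Corollary 2

By Hilbert's inequality and scaling, the kernel $(a+s+s')^{-1}$ has norm $\pi$ on $L^2(0,\infty)$ for every $a\ge0$. Comparing kernels gives
$$\pi\liminf_{a\to\infty} aF(a)\le\mathfrak h\le\pi\limsup_{a\to\infty} aF(a).$$
As in (2.5), also $\mathfrak h\ge\frac12\limsup aF(a)$. All three statements now follow from Theorem 1. ∎

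### Proof of Proposition 3

Let $\beta=\beta_c(\lambda_0)$ and $\varepsilon_1=1/2$.

*Construction of $\lambda^+$.* Given $\varepsilon_k$, the measure $(1+1/k)\lambda_0|_{(0,\varepsilon_k)}$ has critical coupling below $\beta$. By Proposition 8 we can choose $\varepsilon_{k+1}<\varepsilon_k/2$ so that $\mathbb E[W\wedge1]\le1/k$ for the measure $(1+1/k)\lambda_0|_{[\varepsilon_{k+1},\varepsilon_k)}$. Let $\lambda^+$ be the sum of these measures. By (2.2), $Z(t,x)=0$ a.s.

*Construction of $\lambda^-$.* For a new sequence $(\varepsilon_k)$, put
$$\lambda_k=\sum_{j=1}^k2^{-j}\lambda_0|_{(0,\varepsilon_j)},$$
and realise the summands by independent Poisson processes. Each $\lambda_k$ has critical coupling above $\beta$. Let $W_k$ be its limiting normalised partition function.

As $\delta\downarrow0$, the limiting normalised partition function of $\lambda_k+2^{-k-1}\lambda_0|_{(0,\delta)}$ converges to $W_k$ in $L^1$. This is the reverse martingale argument used for positivity, applied conditionally on the Poisson process of $\lambda_k$. Choose $\varepsilon_{k+1}<\varepsilon_k/2$ with $\mathbb E|W_{k+1}-W_k|\le2^{-k}$, and put $\lambda^-=\lim_k\lambda_k$.

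The family $(W_k)$ is uniformly integrable, and each $W^\varepsilon$ for $\lambda^-$ is a conditional expectation of some $W_k$. So $W^\varepsilon$ converges in $L^1$. This is all that the positivity argument requires, and $Z(t,x)>0$ a.s.

In both constructions the density with respect to $\lambda_0$ tends to $1$ at $0$. By Corollary 2, $\beta_c(\lambda^\pm)=\beta$. ∎
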